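\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\grd}{Gr_d}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vi}{\vskip 0.1in \noindent}

\begin{document}
\title[Approximate Verification with Three Labels]{Planarity can be Approximately Verified with Three Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elek proved that planarity, and every monotone hyperfinite property of
bounded-degree graphs that is closed under disjoint unions, has an approximate
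proof labeling scheme running in constant-time. We give a short proof that uses
nothing beyond the definition of hyperfiniteness. The prover takes a small
set with small boundary, labels the vertices at distance $0$, $1$ and $2$ from it
by their distance, removes them, and repeats. Thus three labels suffice for every
degree bound and every precision. A variant of the construction needs only two
labels, which is optimal.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\vi
In a \textbf{proof labeling scheme} \cite{KKP}, \cite{GS}, a prover writes a
label on each vertex of a graph. Each vertex then inspects a labeled
neighbourhood of itself and accepts or rejects. The graphs with a given property
should have a labeling that is accepted everywhere, and the other graphs should
not. We consider graphs of bounded degree and schemes running in
\textbf{constant-time}: neither the number of labels nor the radius of the
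neighbourhoods may depend on the size of the graph.
\vi
Planarity has no such scheme \cite{FFP}. In an \textbf{approximate proof labeling
scheme}, a notion going back to Censor-Hillel, Paz and Perry \cite{CPP}, only the
graphs that are far from the property have to be rejected. Elek \cite{Elek} showed
that approximate schemes exist for planarity and for all \textbf{monotone
hyperfinite} properties that are closed under disjoint unions. His proof starts
from a theorem of Romero, Wrochna and \v{Z}ivn\'y \cite{RWZ}, which provides a
random separator that contains each vertex with small probability. This is
converted into Property~A, the resulting probability measures are discretized
and written into the labels, and hyperfiniteness is recovered from them by the
coarea formula.
\vi
\textbf{Our result.}\quad We prove Elek's theorem in full (Theorem~\ref{main})
without any of these steps. A hyperfinite graph falls into small pieces after a
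few deletions, and the difficulty is to convince the vertices that the deletions
are indeed few. We cannot ask each piece to have small boundary, since in a large
binary tree the small sets far from the leaves all have large boundary. But if
the pieces are removed one at a time, each can be chosen to have small boundary
\emph{in the graph that remains}. We label the piece by $0$ and this part of its
boundary by $1$. One more layer, labeled by $2$, hides the $1$'s from all later
pieces. Then each piece only has to count the $1$'s next to it.
\vi
The whole proof consists of one averaging argument (Lemma~\ref{small}), one count
(Proposition~\ref{sound}) and one induction (Proposition~\ref{complete}). It also
gives more than the original, where the number of labels grows with the
precision. In the last section, which is not needed for Theorem~\ref{main}, we
reduce the labels to a single bit.
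\vi
\textbf{Related work.}\quad Esperet and Norin \cite{EN} gave a short argument for
minor-closed classes and classes of bounded asymptotic dimension. It needs no
degree bound, and in this respect goes beyond the present paper. It rests on a
covering theorem of Brodskiy, Dydak, Levin and Mitra, which supplies many
decompositions such that each vertex is deleted in few of them. For a general
monotone hyperfinite property, a theorem like that of \cite{RWZ} would be needed
in its place. We use a single decomposition, constructed greedily.
\vi
The greedy removal of sets with small boundary is a standard device; see
\cite[Proposition~2.1]{ElekULA} and \cite[Section~7]{Elek}. In the latter it serves
to analyse an accepted graph, whereas here it produces the labels.
Lemma~\ref{small} is the known observation behind uniform local amenability
\cite{ULA}. The idea of making each piece account for its own boundary also has
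precedents in proof labeling. Emek, Gil and Kutten \cite{EGK} use ball growing to
obtain approximate schemes for properties closed under induced subgraphs and
disjoint unions, with $O(\log n)$ additional bits per vertex. Closest to our
construction are the ``cluster-degenerate'' and ``two-separated'' partitions of
Filtser and Fischer \cite{FF}. There, too, clusters are found by averaging and
removed one by one with a boundary of two layers, the aim being to trade label
size for radius in exact schemes. Both papers describe their partitions with the
help of vertex identifiers. What we add is that the layer numbers $0,1,2$ alone
form a certificate, and that this proves Elek's theorem.

\section{Approximate proof labeling schemes}\label{schemes}
\vi
We work in the model of \cite{Elek}. Fix $d\geq 2$ and let $\grd$ be the class of
non-empty finite simple graphs with all degrees at most $d$. A \textbf{property}
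is a subclass $\cP\subset\grd$ closed under isomorphism. It is \textbf{monotone}
if it is closed under taking subgraphs. For $L\subset V(G)$, we write $G[L]$ for
the subgraph induced on $L$, and $N_G(L)$ for the set of vertices outside $L$ that
have a neighbour in $L$. The subgraph induced on the vertices at distance at most
$r$ from $x$, rooted at $x$, is denoted by $B_r(x,G)$.
\vi
Let $Q$ be a finite set. A \textbf{$Q$-proof} on $G$ is a map $T:V(G)\to Q$. A
\textbf{$Q$-verifier} $\cV$ of local horizon $r$ is a set of isomorphism types of
rooted $Q$-labeled graphs of radius at most $r$. It \textbf{accepts} $T$ if, for
every vertex $x$, the graph $B_r(x,G)$ labeled by $T$ belongs to $\cV$. Let
$\cL_\cV$ be the class of graphs in $\grd$ on which $\cV$ accepts some proof.
Finally, put
$$e(H,\cP)=\inf_{G\in\cP,\ V(G)=V(H)}\frac{|E(G)\triangle E(H)|}{|V(H)|}\,,$$
and let $\cP_\eps$ be the class of graphs $H\in\grd$ with $e(H,\cP)\leq\eps$.

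\begin{definition}
A property $\cP$ has an \textbf{approximate proof labeling scheme in
constant-time} if for every $\eps>0$ there is a verifier $\cV$ such that
$$\cP\subset\cL_\cV\subset\cP_\eps\,.$$
\end{definition}
\noindent
We can now state the main theorem. Hyperfiniteness is defined in the next section.

\begin{theorem}\label{main}
Let $\cP\subset\grd$ be a monotone hyperfinite property that is closed under
disjoint unions, for instance planarity. Then $\cP$ has an approximate proof
labeling scheme in constant-time. Moreover, one can take $Q=\{0,1,2\}$ for every
$\eps>0$.
\end{theorem}
\noindent
The theorem covers, within $\grd$, every proper minor-closed class that is closed
under disjoint unions. Bounded genus, one of the examples listed in \cite{Elek},
has to be understood componentwise (compare \cite{EN}). Indeed, a verifier that
accepts $K_5$ also accepts the union of many disjoint copies of $K_5$, which is
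far from any fixed genus.

\section{Hyperfiniteness}\label{hyper}
\vi
A graph $G$ is \textbf{$(\eta,K)$-hyperfinite} if there is a set $W\subset E(G)$
with $|W|\leq\eta|E(G)|$ such that each component of $G-W$ has at most $K$
vertices. A property is \textbf{hyperfinite} if for every $\eta>0$ there is an
integer $K\geq1$ such that all its members are $(\eta,K)$-hyperfinite.
\vi
It is classical that the planar graphs in $\grd$, and the graphs in $\grd$ without
a $K_h$ minor, form hyperfinite properties (see \cite{LT}, \cite{BSS}). This is
needed only to see that they are examples, but we recall the reason. By the
separator theorem \cite{AST}, a graph with $m$ vertices and no $K_h$ minor has a
set of at most $c\sqrt m$ vertices, $c=h^{3/2}$, whose removal leaves components
of size at most $2m/3$. Given such a graph $G\in\grd$, discard its isolated
vertices, so that at most $2|E(G)|$ vertices remain. As long as some component has
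$m>K$ vertices, remove a separator from it and charge $c/\sqrt m$ to each of its
$m$ vertices. A vertex is charged at most
$cK^{-1/2}\sum_{j\geq0}(2/3)^{j/2}<6c/\sqrt K$ in total. So the removed vertices
meet at most $12cd|E(G)|/\sqrt K$ edges, and $G$ is
$(12cd/\sqrt K,K)$-hyperfinite.
\vi
Hyperfiniteness enters our proof only through the next lemma.

\begin{lemma}\label{small}
Let $\cP\subset\grd$ be hyperfinite and let $\delta>0$. There is an integer $K\geq 1$
such that every $G\in\cP$ has a non-empty set of vertices $L$ for which $G[L]$ is
connected, $|L|\leq K$ and $|N_G(L)|\leq\delta|L|$.
\end{lemma}
\begin{proof}
Choose $K$ so that every $G\in\cP$ is $(\delta/d,K)$-hyperfinite. Let $W$ witness
this for $G$, and let $L_1,\dots,L_m$ be the vertex sets of the components of
$G-W$. An edge leaving some $L_j$ lies in $W$, and it leaves exactly two of these
sets. Hence
$$\sum_{j}|N_G(L_j)|\leq 2|W|\leq\frac{2\delta}{d}|E(G)|\leq\delta|V(G)|
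=\sum_j\delta|L_j|\,,$$
so one of the sets $L_j$ will do.
\end{proof}

\section{Clusters and the Proof Labeling Scheme}\label{verifier}
\vi
In this section and the next, $\cP$ is as in Theorem~\ref{main}, $\delta>0$ is
fixed, and $K$ is given by Lemma~\ref{small}. A \textbf{cluster} of a proof
$T:V(G)\to\{0,1,2\}$ is the vertex set of a component of $G[T^{-1}(0)]$.

\begin{definition}
The proof $T$ is \textbf{valid} if the following two conditions hold.
\begin{itemize}
\item[(A)] Each vertex with label $i\in\{1,2\}$ has a neighbour with label $i-1$.
\item[(B)] For each cluster $C$ we have $|C|\leq K$ and $G[C]\in\cP$, and at most
$\delta|C|$ vertices with label $1$ have a neighbour in $C$.
\end{itemize}
\end{definition}
\noindent
There is a verifier $\cV$ of local horizon $K$ that accepts exactly the valid
proofs. A vertex with label $1$ or $2$ checks (A) for itself. A vertex $x$ with
label $0$ computes its cluster within $B_K(x,G)$ and checks (B) for it. If this
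set has more than $K$ vertices, then so does the true cluster of $x$. Otherwise it
lies within distance $K-1$ of $x$, so $x$ sees all its neighbours, and it is the
true cluster.

\begin{proposition}\label{sound}
If $H\in\grd$ has a valid proof, then $e(H,\cP)\leq d(d+1)\delta$.
\end{proposition}
\begin{proof}
Let $n_i$ be the number of vertices with label $i$. By (A), each vertex with label
$1$ has a neighbour in a cluster, so summing (B) over the clusters gives
$n_1\leq\delta n_0$. By (A) again, $n_2\leq dn_1$. Delete every edge that meets a
vertex with label $1$ or $2$. The number of these edges is at most
$$d(n_1+n_2)\leq d(d+1)\delta|V(H)|\,.$$
What remains is the disjoint union of the graphs $H[C]$, over all clusters $C$,
and of some isolated vertices. Each $H[C]$ is in $\cP$ by (B). By (A) there is at
least one cluster, so the one-vertex graph is in $\cP$ by monotonicity. Hence the
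union is in $\cP$.
\end{proof}

\section{Hyperfiniteness implies the existence of valid proofs}\label{prover}

\begin{proposition}\label{complete}
Every $G\in\cP$ has a valid proof.
\end{proposition}
\begin{proof}
We use induction on $|V(G)|$. Take $L$ from Lemma~\ref{small}, and give label $i$
to the vertices at distance exactly $i$ from $L$, for $i=0,1,2$. If any vertices
remain, they induce a smaller graph $G'$, which is in $\cP$ by monotonicity. Label
them by a valid proof on $G'$.

Condition (A) holds on $G'$ by induction, and elsewhere by the definition of
distance. For (B), observe that an edge between $G'$ and the rest of $G$ ends at
distance exactly $2$ from $L$, that is, at a vertex with label $2$. Therefore the
clusters of $G'$ remain clusters in $G$ and gain no neighbours with label $1$, so
they still satisfy (B). The only other cluster is $L$. It satisfies (B) because
$|L|\leq K$, $G[L]\in\cP$ and $|N_G(L)|\leq\delta|L|$.
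\end{proof}

\section{The Proof of the Main Theorem}
\vi
Given $\eps>0$, let $\delta=\eps/(d(d+1))$ and let $\cV$ be the
$\{0,1,2\}$-verifier of Section~\ref{verifier}. Proposition~\ref{complete} gives
$\cP\subset\cL_\cV$, and Proposition~\ref{sound} gives $\cL_\cV\subset\cP_\eps$.
Planarity is monotone and closed under disjoint unions, and it is hyperfinite by
Section~\ref{hyper}. This proves Theorem~\ref{main}. \qed

\section{One bit is enough}
\vi
We end by determining the least possible number of labels. The idea is to imitate
the label $2$ by placing isolated marked vertices in an outer layer.

\begin{theorem}\label{bit}
In Theorem~\ref{main} one can take $Q=\{0,1\}$. For planarity, with $d\geq3$ and
$\eps<3/10$, one cannot take $|Q|=1$.
\end{theorem}
\begin{proof}
We may assume that $\cP$ is non-empty. Choose $0<\delta<1$ with
$d(d+1)^4\delta\leq\eps$, and take $K$ from Lemma~\ref{small}. Regard a
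$\{0,1\}$-proof as a set $X\subset V(G)$. The isolated vertices of $G[X]$ are
called \textbf{markers}, and now only the other components of $G[X]$ are called
clusters. A \textbf{guard} is a vertex outside $X$ that is adjacent to a cluster
but to no marker. The verifier checks the following.
\begin{itemize}
\item[(A$'$)] Each non-isolated vertex of $G$ that lies in no cluster is within
distance $4$ of a guard.
\item[(B$'$)] For each cluster $C$ we have $|C|\leq K$ and $G[C]\in\cP$, and at
most $\delta|C|$ guards have a neighbour in $C$.
\end{itemize}
Whether $x$ is a guard can be read off from $B_2(x,G)$, so horizon $K+6$ suffices.

If a proof on $H$ is accepted, there are at most $\delta|V(H)|$ guards by (B$'$).
By (A$'$), at most $(d+1)^4\delta|V(H)|$ non-isolated vertices lie outside the
clusters. Deleting the edges that meet them shows, as before, that $H\in\cP_\eps$.

Now let $G\in\cP$. Start with $F=G$ and $X=\emptyset$, and repeat the following
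step while $F$ has an edge. Apply Lemma~\ref{small} to $F$ without its isolated
vertices. The resulting set $L$ has at least two vertices, since $\delta<1$. Let
$A_i$ be the set of vertices at distance exactly $i$ from $L$ in $F$, and let $I$
be a maximal independent subset of $A_3$. Add $L\cup I$ to $X$, and remove from
$F$ the set
$$D=L\cup A_1\cup A_2\cup I\cup N_F(I)\,.$$
By maximality $A_3\subset D$, so $D$ contains all $F$-neighbours of
$L\cup A_1\cup A_2\cup I$. Hence:
\begin{itemize}
\item[($*$)] a vertex of $D$ with a neighbour that survives the step has a
neighbour in $I$, and does not lie in $L\cup A_1\cup I$.
\end{itemize}
By ($*$), vertices added to $X$ in different steps are not adjacent. So in the end
the clusters are the sets $L$, and the markers are the elements of the sets $I$.

Fix a step. A vertex of $N_G(L)$ outside $A_1$ was removed earlier, so by ($*$) it
is adjacent to a marker and is not a guard. As $|A_1|\leq\delta|L|$, this gives
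(B$'$). A vertex of $A_1$ is not adjacent to $I$, and by ($*$) it is not adjacent
to a marker of an earlier or later step. Thus it is a guard, and all of
$D\setminus L$ is within distance $3$ of a guard. Finally, a non-isolated vertex
of $G$ that is never removed has a removed neighbour, which by ($*$) lies in one of
the sets $D\setminus L$. This gives (A$'$).

For the second statement, suppose that a verifier with one label and horizon $r$
accepts all planar graphs in $\grd$. By \cite{ES} there are $3$-regular graphs of
arbitrarily large girth. Let $H$ be one with girth at least $\max(2r+2,12)$. Each
$B_r(x,H)$ is a tree and is the $r$-neighbourhood of its own root. It therefore
belongs to the verifier, and $H$ is accepted. However, $H$ has $\frac32|V(H)|$
edges, while by Euler's formula a planar subgraph of $H$ has at most
$\frac65|V(H)|$. So the edit distance from $H$ to planarity is at least $3/10$.
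\end{proof}

\end{document}
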